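\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\FF}{{\mathcal F}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}

\begin{document}

\title{Primitive substitutions and infinite scrambled sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 37B10; Secondary: 37B05, 11B85}
\keywords{substitution, Li--Yorke pairs, maximal equicontinuous factor,
Pisot number}

\begin{abstract}
We determine which primitive substitution systems, of arbitrary length,
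have only finite scrambled sets. They are those whose return words have
lengths obeying a Pisot recurrence, and also those whose fibres over the
maximal equicontinuous factor are all finite. This proves a conjecture
of Krawczyk and M\"ullner on automatic sequences. We also show that the
Li--Yorke pairs of a primitive substitution system form either finitely
many or uncountably many orbits, and give an effective criterion.
\end{abstract}

\maketitle

\section{Introduction}

Chaos in the sense of Li and Yorke \cite{LY} is measured by the size of
scrambled sets. Blanchard, Durand and Maass \cite{BDM} showed that these
sets are finite in systems generated by primitive substitutions of
constant length. In this article we remove the restriction on the
lengths and find exactly when finiteness survives.

Let $T$ be a homeomorphism of a compact metric space $X$. Two points
$x,y$ are {\it proximal} if $\liminf_{n\to+\infty}\dist(T^nx,T^ny)=0$,
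and {\it asymptotic} if this distance tends to $0$. A proximal pair
which is not asymptotic is a {\it Li--Yorke pair}. It is {\it strong} if
it is moreover forward recurrent under $T\times T$. A set is {\it
scrambled} when any two of its points form a Li--Yorke pair, and the
system is {\it Li--Yorke chaotic} when it has an uncountable scrambled
set. We write $\pi$ for the map onto the maximal equicontinuous factor.
Every scrambled set lies in one fibre of $\pi$.

For a substitution of constant length the fibres of $\pi$ have bounded
cardinality. Starting from this fact, the authors of \cite{BDM} decide
when Li--Yorke pairs exist. They also prove that infinitely many orbits
of such pairs occur if and only if one pair is strong.

For general lengths two extreme situations are understood. In the Pisot
case, Barge and Kellendonk \cite{BK} bound the fibres for self-similar
tiling spaces; see also \cite{BD}, and \cite{Me} for almost every fibre
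of a subshift. Weakly mixing systems, on the other hand, are Li--Yorke
chaotic \cite{Iw}. Little is known in between, where the equicontinuous
factor is infinite but the incidence matrix has several expanding
eigenvalues. Krawczyk and M\"ullner \cite{KM} found one such substitution
whose fibres over the $2$--odometer are all uncountable. They conjectured
that a primitive substitution with integer dominant eigenvalue $k$, whose
system is a finite-to-one extension of the $k$--odometer, has
$k$--automatic fixed points. They also asked whether the assumption on
the eigenvalue is needed.

Let $\sigma$ be a primitive substitution with dominant eigenvalue
$\lambda$, generating an infinite subshift $X$. Call a non-empty word $v$
a {\it return word} if $v$ followed by its own first letter appears in
$X$. The dividing line is the following decidable condition:
\begin{equation}
\tag{P}
\text{for every return word $v$ there is $c$ with }
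|\sigma^n(v)|=c\lambda^n+o(1).
\end{equation}
It holds for substitutions of constant length and for irreducible Pisot
substitutions. Under (P) the fibres of $\pi$, and hence the scrambled
sets, are bounded. Our main result is the converse: {\it whenever {\rm
(P)} fails there is an infinite scrambled set, all of whose pairs are
strong}. It follows that the equivalences of \cite[Corollary 3.10]{BDM}
hold for every primitive substitution, that the conjecture of \cite{KM}
is true, and that its assumption on the eigenvalue is superfluous. We do
not prove that the failure of (P) always implies Li--Yorke chaos. This is
obtained only when the equicontinuous factor is finite.

Section \ref{prelim} contains the background. In Section \ref{pisot} we
assume (P) and describe Li--Yorke pairs by combining the method of
\cite{BDM} with the overlaps of Solomyak \cite{So}. Section
\ref{infinite}, the main part of the paper, constructs infinite scrambled
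sets. The classification, its consequences and some examples are given
in Section \ref{conseq}.

\section{Preliminaries about substitutions}
\label{prelim}

\subsection{Return words and tiles}
Throughout, $\sigma:A\to A^+$ is primitive, its two-sided subshift
$(X,T)$ is infinite, and $\lambda$ is the dominant eigenvalue of its
incidence matrix. For a word $v$ put
$\ell(v)=\lim_n\lambda^{-n}|\sigma^n(v)|$. The function $\ell$ is
additive, positive on non-empty words, takes its values in $\Q(\lambda)$,
and satisfies $\ell(\sigma(v))=\lambda\ell(v)$.

The image of a return word is a return word, so replacing $\sigma$ by a
power does not affect (P). After doing so we may assume that $\lambda>2$
and that $\sigma$ has a fixed point $\omega\in X$. Cut $\omega$ in the
middle of each occurrence of $\omega_{-1}\omega_0$, and let $\RR$ be the
finite set of pieces. Passing to a further power, we have the following
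consequences of Moss\'e's theorem \cite{Mo}, established in \cite{DHS}.
\begin{itemize}
\item For each $n\geq0$, every $x\in X$ is cut into {\it $n$--tiles}
$\sigma^n(w)$, where $w\in\RR$ is the {\it type} of the tile. The cutting
commutes with $T$. Each $(n+1)$--tile is cut into $n$--tiles according to
a fixed primitive substitution on $\RR$, whose images all have the same
first letter and the same last letter. We denote its matrix by $M$.
\item The {\it $n$--floor} of $x$ is the type of the $n$--tile covering
$0$, together with the position of $0$ in this tile. It is a locally
constant function of $x$. Every compatible sequence of floors belongs to
exactly one point of $X$.
\item The point $\omega$ has a cut of every level at $0$, and $\sigma$
maps its $n$--tiles, in order, onto its $(n+1)$--tiles.
\item $X$ is linearly recurrent: for some constant $C$, each of its words
of length $Cr$ contains all of its words of length $r$.
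\end{itemize}
From now on the letter $C$ and the constants in $O(\cdot)$ depend only on
$\sigma$, and may change from line to line.

\subsection{Lengths of tiles}
Consider the row vectors
$$h_n=(|\sigma^n(w)|)_{w\in\RR}=h_0M^n,\qquad
\Delta_n=(\lambda^n\ell(w))_{w\in\RR}-h_n .$$
Let $\chi\in\Z[t]$ be the monic polynomial of least degree with
$h_0\chi(M)=0$. The number $\lambda$ is a simple root of $\chi$. Let
$\rho<\lambda$ be the largest modulus of the other roots ($\rho=0$ if
there are none). If $\rho>0$, the Jordan form of $M$ gives an integer
$q\geq0$ with $\|\Delta_n\|\asymp n^q\rho^n$ for large $n$.

\begin{lemma}
\label{cases}
Condition {\rm (P)} holds if and only if $\rho<1$. In that case $\lambda$
is a Pisot number, and $\chi$ is its minimal polynomial times a power of
$t$. If {\rm (P)} fails, one of the following occurs:
\begin{itemize}
\item[(S1)] $\lambda$ is a Salem number, or $\chi$ vanishes at a root of
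unity;
\item[(S2)] $\lambda$ is a Pisot number and $\rho>1$;
\item[(S3)] $\lambda$ has a Galois conjugate $\mu\neq\lambda$ with
$|\mu|>1$.
\end{itemize}
\end{lemma}
\begin{proof}
The elements of $\RR$ are return words. Conversely, let $v$ be a return
word with first letter $a$. For large $k$ the word $\sigma^k(a)$ contains
$\omega_{-1}\omega_0$, so $\sigma^k(v)$ is a cyclic permutation of a
concatenation of elements of $\RR$. Hence (P) means $\Delta_n\to0$, that
is, $\rho<1$. Every irreducible factor of $\chi$ other than $t$ has a
root of modulus at least $1$, which gives the second statement.

Suppose $\rho\geq1$ and that (S3) fails. Then $\lambda$ is a Salem or a
Pisot number. If it is a Pisot number and $\rho=1$, a root of $\chi$ of
modulus $1$ has all its conjugates in the closed unit disc. It is a root
of unity by Kronecker's theorem.
\end{proof}

Let $\theta:\R\to\R$ be the increasing map, affine between consecutive
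integers, with $\theta(0)=0$ and
$\theta(p+1)-\theta(p)=\ell(\omega_p)$. Put $\varphi(s)=\theta(s)-s$. The
increment of $\varphi$ over an $n$--tile of $\omega$ of type $w$ is
$\Delta_n(w)$. An interval of length at most $\lambda^n$ is, up to a
bounded remainder, a union of $O(1)$ tiles of each level $j\leq n$. This
gives the classical discrepancy bound (see \cite{Ad})
\begin{equation}
\label{discr}
|\varphi(s)-\varphi(s')|\leq C\Big(1+\sum_{j\leq n}\|\Delta_j\|\Big)
\leq C\lambda^{\gamma_0n}\qquad(|s-s'|\leq\lambda^n)
\end{equation}
for some $\gamma_0<1$.

Let $\Lambda$ be the image under $\theta$ of the $0$--cuts of $\omega$.
The image of the $n$--cuts is $\lambda^n\Lambda\subset\Lambda$. The set
$\Lambda$ lies in the additive group $L\subset\Q(\lambda)$ generated by
the numbers $\ell(w)$, $w\in\RR$. Only finitely many elements of $L$ have
all their conjugates in a given disc.

\begin{lemma}
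\label{meyer}
If $\lambda$ is a Pisot number, the images of $\Lambda$ under the
non-identical embeddings of $\Q(\lambda)$ are bounded. Consequently
$\Lambda-\Lambda$ has $O(1)$ points in every interval of length $1$.
\end{lemma}
\begin{proof}
Each element of $\Lambda$ is a finite sum $\sum_{j\geq0}\lambda^jz_j$
with the $z_j$ in a fixed finite subset of $L$. This proves the first
statement. The difference of two points of $\Lambda-\Lambda$ at distance
at most $1$ then has all its conjugates bounded, so it lies in a fixed
finite set.
\end{proof}

\subsection{Eigenvalues}
By an eigenvalue we mean a continuous one. The next lemma is part of
Host's criterion \cite{Ho}. The proposition following it uses a standard
argument, for which see \cite{FMN}.

\begin{lemma}
\label{host}
If $e^{2\pi i\alpha}$ is an eigenvalue of $(X,T)$, then
$\dist(\alpha h_n,\Z^{\RR})\to0$. If these distances are summable, then
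$e^{2\pi i\alpha}$ is an eigenvalue.
\end{lemma}
\begin{proof}
The set of points having an $n$--cut at $0$ has diameter tending to $0$,
and the $h_n(w)$ are return times to it. This proves the first statement.
For the second, let $j_n(x)$ be the position of $0$ in its $n$--tile. The
continuous functions $e^{2\pi i\alpha j_n(x)}$ converge uniformly to an
eigenfunction.
\end{proof}

\begin{proposition}
\label{wm}
In case {\rm (S1)} the group of eigenvalues is finite. Whenever this
group is finite, $X$ contains a Cantor scrambled set all of whose pairs
are strong.
\end{proposition}
\begin{proof}
Write $\chi=\chi_1\chi_2$, where $\chi_1$ is the minimal polynomial of
the Salem number or of the root of unity. Then $\chi_1(0)=\pm1$, and more
than half of the roots $\nu$ of $\chi_1$ satisfy $|\nu|\geq1$. Some
coordinate $y_n$ of $h_n\chi_2(M)$ is a non-zero integer solution of the
recurrence $\chi_1$. Thus $y_n=\sum_\nu c_\nu\nu^n$ with all
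$c_\nu\neq0$.

Let $e^{2\pi i\alpha}$ be an eigenvalue. By Lemma \ref{host},
$\alpha y_n=k_n+o(1)$ with $k_n\in\Z$. For large $n$ the integers $k_n$
satisfy the same recurrence, so $k_n=\sum_\nu S(\nu)c_\nu\nu^n$ for some
$S\in\Q[t]$. Hence $S(\nu)=\alpha$ whenever $|\nu|\geq1$. The numbers
$S(\nu)$ run through the conjugates of $\alpha$, each one equally often,
so $\alpha$ is rational and $\alpha y_n=k_n$ for large $n$. Running the
recurrence backwards gives $\alpha y_n\in\Z$ for all $n$. This bounds the
denominator of $\alpha$.

If there are exactly $m$ eigenvalues, $X$ splits into $m$ clopen sets
permuted cyclically by $T$. On each of them $T^m$ is minimal and has no
non-constant continuous eigenfunction, so it is weakly mixing \cite{KR}.
By \cite{Iw}, such a set contains a Cantor set in which every pair of
distinct points has a dense forward orbit under $T^m\times T^m$.
\end{proof}

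\section{Li--Yorke pairs under the Pisot condition}
\label{pisot}

In this section (P) is assumed. By Lemma \ref{cases}, for all large $n$
we have $h_n(w)=\Tr(\lambda^n\ell(w))$, the trace being that of
$\Q(\lambda)$ over $\Q$. Let $B_0$ be the bound given by Lemma
\ref{meyer}. Let $\Xi$ be the finite set of all $\xi\in L$ with
$|\xi|\leq1+\max_{w\in\RR}\ell(w)$ whose images under the non-identical
embeddings have modulus at most $4B_0/(1-\rho)$. The following is a
symbolic form of the bound in \cite{BK}.

\begin{proposition}
\label{bounded}
Let $\pi(x)=\pi(y)$, and let $c,c'$ be the left ends of the $n$--tiles of
$x,y$ covering $0$. If $n$ exceeds a constant depending only on $\sigma$,
then $c'-c=\Tr(\lambda^n\xi)$ for some $\xi\in\Xi$. Every fibre of $\pi$
has at most $|\RR|\,|\Xi|$ points.
\end{proposition}
\begin{proof}
Points in the same fibre are regionally proximal \cite{Au}. So there are
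$x',y'$, with the same $n$--floors as $x,y$, which have an $n$--cut in
common. The signed distances from $c$ and $c'$ to this cut are sums of
lengths of consecutive $n$--tiles. They have the form
$\Tr(\lambda^n\zeta)$ with $\zeta\in\Lambda-\Lambda$. Thus
$c'-c=\Tr(\lambda^n\xi)$, where the other conjugates of $\xi$ have
modulus at most $4B_0$. Since $|c'-c|\leq\max h_n$, we get $\xi\in\Xi$
for large $n$.

Given $x$, the $n$--floor of $y$ therefore takes at most $|\RR|\,|\Xi|$
values. Distinct points have distinct $n$--floors for large $n$.
\end{proof}

An {\it overlap} is a triple $o=(w,w',\xi)\in\RR^2\times\Xi$ such that
the intervals $(0,\ell(w))$ and $(\xi,\xi+\ell(w'))$ meet. The overlaps
$(w,w,0)$ are {\it coincidences}. Multiply both intervals by $\lambda$,
subdivide them into tiles, and list from left to right the pairs of tiles
that meet. By the choice of $\Xi$ these are again overlaps. We obtain a
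computable substitution $\hat\sigma$ on the finite set of overlaps, which
sends coincidences to words of coincidences. Call $o$ {\it mergeable} if
some $\hat\sigma^n(o)$ contains a coincidence, and {\it persistent} if
every $\hat\sigma^n(o)$ contains a non-coincidence.

On any given finite subset of $L$, the map $\xi\mapsto\Tr(\lambda^n\xi)$
is strictly increasing for large $n$. So we may fix $n_0$ with the
following property. If $\pi(x)=\pi(y)$ and $n\geq n_0$, each pair of
intersecting $n$--tiles of $x$ and $y$ is described by a unique overlap,
and the passage from level $n+1$ to level $n$ is given by $\hat\sigma$.
The overlaps $o_n$ covering $0$ then form a {\it path}
$$\hat\sigma(o_{n+1})=u_n\,o_n\,v_n\qquad(n\geq n_0).$$
Conversely, a path together with a position in $o_{n_0}$ determines two
compatible sequences of floors, and hence a pair of points of $X$. Pairs
whose paths eventually agree are in the same orbit of $T\times T$.

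A point of $X$ has at most one position which is a cut of every level.
After shifting a pair we may therefore assume that infinitely many $v_n$
are non-empty. The overlaps of level $n_0$ to the right of $o_{n_0}$ then
read $v_{n_0}\hat\sigma(v_{n_0+1})\hat\sigma^2(v_{n_0+2})\cdots$. Since
floors are locally constant, we obtain:
\begin{equation}
\label{crit}
\parbox{0.85\textwidth}{the pair is proximal if and only if infinitely
many $v_n$ contain a mergeable overlap, and it is non-asymptotic if and
only if infinitely many $v_n$ contain a persistent overlap.}
\end{equation}

\begin{proposition}
\label{exist}
There are Li--Yorke pairs if and only if, for some overlap $o$ and some
$m\geq1$, we have $\hat\sigma^m(o)=u\,o\,v$ where $v$ contains both a
coincidence and a persistent overlap.
\end{proposition}
\begin{proof}
Such an equality gives a periodic path, and \eqref{crit} applies.
Conversely, take the path of a Li--Yorke pair and an overlap $o$
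occurring infinitely often in it. Fix $n$ with $o_n=o$. By \eqref{crit},
the word $v_n\hat\sigma(v_{n+1})\cdots\hat\sigma^{m-1}(v_{n+m-1})$
contains a coincidence and a persistent overlap for all large $m$. Choose
such an $m$ with $o_{n+m}=o$.
\end{proof}

\begin{proposition}
\label{count}
Consider the condition
\begin{equation}
\label{twice}
\parbox{0.85\textwidth}{for some non-coincidence $o$ and some $m\geq1$,
the word $\hat\sigma^m(o)$ contains a coincidence and two occurrences of
$o$.}
\end{equation}
If it holds there is a strong Li--Yorke pair. If it fails there are only
finitely many orbits of Li--Yorke pairs.
\end{proposition}
\begin{proof}
Assume \eqref{twice}. Then $o$ is persistent, and
$\hat\sigma^{2m}(o)=u\,o\,v$ where $u$ is non-empty and $v$ contains $o$
and a coincidence. By \eqref{crit} the corresponding periodic path
defines a Li--Yorke pair. Its central blocks $\hat\sigma^{2mk}(o)$
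exhaust $\Z$. Each of them occurs again on the right, inside
$\hat\sigma^{2mk}(v)$, so the pair is recurrent.

Now assume that \eqref{twice} fails. The path of a Li--Yorke pair
eventually stays in one strongly connected component of the graph of
$\hat\sigma$. By \eqref{crit} this component consists of mergeable
non-coincidences. If it were not a simple cycle, one of its vertices
would carry two distinct loops of the same length $m$, with $m$ as large
as we wish, and \eqref{twice} would hold. So the component is a simple
cycle. This leaves finitely many possible tails for the path.
\end{proof}

\section{Substitution systems with infinite scrambled sets}
\label{infinite}

\subsection{The construction}
We compare finitely many shifts of $\omega$ on a window which is
gradually shrunk. An interval of {\it level} $n$ is a closed real
interval of length $\lambda^n$. A {\it configuration} $(I,Q)$ consists of
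such an interval and a finite set $Q\subset\Z$, which stands for the
points $T^p\omega$, $p\in Q$.

The next proposition says that suitable configurations can be brought
down to a bounded level without any two of their points becoming equal on
the window. Its proof, given in the two following subsections, is a
nested interval argument in the spirit of Schmidt's games \cite{Sc}.

\begin{proposition}
\label{ready}
Assume {\rm (S2)} or {\rm (S3)}. There are a family of configurations,
called {\rm ready}, and positive integers $n(k)$, $k\geq2$, with the
following properties.
\begin{itemize}
\item[(R1)] For each $k\geq2$ there are ready configurations with $|Q|=k$
and arbitrarily large level.
\item[(R2)] If $(I,Q)$ is ready, of level at least $n(|Q|)$, and
$p\neq p'$ are in $Q$, then
$\omega_{\lfloor s\rfloor+p}\neq\omega_{\lfloor s\rfloor+p'}$ for some
$s\in I$.
\item[(R3)] Given $K>k\geq2$, $n\geq n(k)$ and $N\geq1$, there is $m$
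such that the following holds. Let $(I,Q)$ be ready, of level at least
$m$, with $|Q|=K$, and let $Q'\subset Q$ be any subset with $k$ elements.
Then $I$ contains $N$ disjoint intervals $I'$, with levels in $[n,n^2]$,
such that $(I',Q')$ is ready.
\end{itemize}
\end{proposition}

\begin{theorem}
\label{main}
If {\rm (P)} fails, $X$ contains an infinite scrambled set all of whose
pairs are strong.
\end{theorem}
\begin{proof}
By Lemma \ref{cases} and Proposition \ref{wm} we may assume (S2) or (S3).
Put $k_1=2$, $k_{i+1}=k_i|A|^i$ and $n_1=n(2)$. Given $n_i$, put
$$L_i=\lceil\lambda^{n_i^2}\rceil+2,\qquad N_i=|A|^{k_i(3L_i+1)}+1 .$$
Choose $n_{i+1}$ larger than $n_i$, than $n(k_{i+1})$, and than the
number $m$ given by (R3) for $(K,k,n,N)=(k_{i+1},k_i,n_i,N_i)$.

Fix $j$ and take a ready configuration $(I_{j+1},Q_{j+1})$ of level at
least $n_{j+1}$ with $|Q_{j+1}|=k_{j+1}$. For $i=j,\dots,1$ define
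$(I_i,Q_i)$ as follows. Let $s_i=\lceil\max I_{i+1}\rceil$. By the
pigeonhole principle there is $Q_i\subset Q_{i+1}$, with $k_i$ elements,
such that the words of length $i$ starting in $\omega$ at the positions
$s_i+p$, $p\in Q_i$, are equal. Property (R3) gives $N_i$ disjoint
subintervals $I'$ of $I_{i+1}$ which are ready for $Q_i$. To each of them
attach the $k_i$ words of $\omega$ read on
$$\lfloor\min I'\rfloor+p+[-L_i,2L_i],\qquad p\in Q_i.$$
Two of the intervals carry the same words. Let $I_i$ be the left one.

Finally take an integer $s\in I_1$. List the points $T^{s+p}\omega$,
$p\in Q_j$, as $x_1,\dots,x_{k_j}$, so that the first $k_i$ of them come
from $Q_i$. For every $i<j$ the points $x_1,\dots,x_{k_i}$ satisfy:
\begin{itemize}
\item[(a)] they are pairwise different on $[-L_i,L_i]$, by (R2);
\item[(b)] they all agree on a block of length $i$ starting in
$[0,L_{i+1}]$;
\item[(c)] for some $t_i\in[1,L_{i+1}]$, each of them agrees on
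$[-L_i,L_i]$ with its image under $T^{t_i}$.
\end{itemize}
These conditions are closed and do not involve $j$. By compactness there
is an infinite sequence $x_1,x_2,\dots$ satisfying them for all $i$. Its
terms are distinct by (a) and pairwise proximal by (b). Each pair is
recurrent by (c), where $t_i\to\infty$ because $X$ has no periodic point.
A recurrent pair of distinct points is not asymptotic.
\end{proof}

For two integers $p,p'$ we shall use the function
$$D(s)=\theta(s+p)-\theta(s+p')=p-p'+\varphi(s+p)-\varphi(s+p').$$
It is continuous, and it is constant on any window where the two shifts
of $\omega$ agree. We write $\osc_I f$ for the diameter of $f(I)$.

\subsection{When $\lambda$ is a Pisot number}
Assume (S2). Put $\gamma=\log\rho/\log\lambda\in(0,1)$ and
$W(n)=n^q\rho^n$. Here levels are real numbers. By \eqref{discr}, the
oscillations of $\varphi$ and $D$ on an interval of level $n\geq1$ are
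$O(W(n))$. An interval $J$ of level $b$ is called {\it active} for the
pair $\{p,p'\}$ if $\osc_JD\geq\rho^b/b$.

\begin{lemma}
\label{shift}
There are $c_1,C_1>0$ such that, for every integer $\delta$ with
$|\delta|$ large, the function $\varphi(\cdot+\delta)-\varphi$ has
oscillation at least $c_1|\delta|^\gamma$ on every interval of length at
least $C_1|\delta|$.
\end{lemma}
\begin{proof}
We may assume $\delta>0$. Let $\eta$ be the oscillation in question. At
an integer $s$ the function depends only on the word of length $\delta$
starting at $s$. By linear recurrence, if $C_1$ is large, its oscillation
on all of $\Z$ is at most $\eta$. Its mean along $\delta\Z$ is $0$, since
$\varphi(s)=o(s)$. Hence $|\varphi(s+\delta)-\varphi(s)|\leq\eta$ for all
$s\in\Z$.

Let $m=\lfloor\log_\lambda\delta\rfloor$. Cutting an $(m+j)$--tile into
pieces of length $\delta$ and a remainder gives
$\|\Delta_{m+j}\|\leq C(\lambda^j\eta+W(m))$. On the other hand
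$\|\Delta_{m+j}\|\geq C^{-1}\rho^jW(m)$. For a large fixed $j$ we deduce
that $\eta$ is at least a constant multiple of $W(m)$, and
$W(m)\geq\delta^\gamma/\rho$.
\end{proof}

\begin{lemma}
\label{forbidden}
For every large $b$ there is a set $\FF_b\subset\R$, with $O(1)$ points
in each interval of length $\lambda^b$, having the following property. If
an interval $J$ of level $b$ is not active for a pair, then
$\dist(D(s),\FF_b)\leq2\lambda^b/b$ for all $s\in J$.
\end{lemma}
\begin{proof}
Put $n=\lfloor b\rfloor$ and $s_0=\min J$. Let $c,c'$ be the last
$n$--cuts of $\omega$ not exceeding $s_0+p$ and $s_0+p'$. Put
$y_0=s_0+p-c$ and $t=(c-p)-(c'-p')$; both are $O(\lambda^b)$. Up to an
additive constant, the restriction of $D$ to $J$ is a translate of
$$y\mapsto\varphi(c+y)-\varphi(c'+y+t),\qquad y\in[y_0,y_0+\lambda^b].$$
Sort the inactive intervals of level $b$, for all pairs, according to
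three data:
\begin{itemize}
\item the types of the $N_0$ tiles following $c$ and following $c'$,
where the constant $N_0$ is large enough for these tiles to cover $J+p$
and $J+p'$;
\item the cell of a grid of mesh $\lambda^b/2$ containing $y_0$;
\item the cell of a grid of mesh $\lambda^b/(2C_1)$ containing $t$.
\end{itemize}
There are $O(1)$ classes. Take two members of one class, with integer
offsets $t,t'$, and subtract their functions. We find that
$\varphi(\cdot+t'-t)-\varphi$ has oscillation less than $2\rho^b/b$ on an
interval of length $\lambda^b/2\geq C_1|t'-t|$. If
$|t'-t|\geq\lambda^b/b$, Lemma \ref{shift} gives an oscillation of at
least $c_1\rho^b/b^\gamma$, which is impossible for large $b$. So there
is a set $U_b$ of $O(1)$ points such that $\dist(t,U_b)\leq\lambda^b/b$
for every inactive $J$.

For $s\in J$ we have $D(s)=\theta(c)-\theta(c')-t+O(W(b))$, and
$W(b)=o(\lambda^b/b)$. Take $\FF_b=\lambda^n(\Lambda-\Lambda)-U_b$ and
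apply Lemma \ref{meyer}.
\end{proof}

One active interval can now be used to force activity at a prescribed
lower level. The intermediate value theorem is applied to discrepancies
in a related way in \cite{KSS}.

\begin{lemma}
\label{serve2}
Let $\varepsilon>0$ and let $a$ be large in terms of $\varepsilon$.
Suppose that
$$\gamma a\leq b'\leq a,\qquad
e^{\varepsilon}\gamma b'\leq b\leq e^{-\varepsilon}\gamma a .$$
Then every interval $I$ of level $a$ which is active for a pair contains
an interval of level $b'$ all of whose subintervals of level $b$ are
active for this pair.
\end{lemma}
\begin{proof}
The interval $D(I)$ has length at least $\rho^a/a\geq\lambda^b$. So there
is $s\in I$ with $\dist(D(s),\FF_b)>3\lambda^b/b$. Take a subinterval of
$I$ of level $b'$ containing $s$. On it $D$ varies by $O(W(b'))$, which
is less than $\lambda^b/b$. Apply Lemma \ref{forbidden}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ready} in case {\rm (S2)}]
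Let $r=\binom{|Q|}{2}$. Say that $(I,Q)$ is {\it $\varepsilon$--spaced}
if the pairs of $Q$ can be numbered, and given levels $a_1>\dots>a_r$, in
such a way that:
\begin{itemize}
\item $I$ has level $a_1$, and each of its subintervals of level $a_i$ is
active for the $i$-th pair;
\item with $a_{r+1}=\gamma a_1$, all the gaps $g_i=\log(a_i/a_{i+1})$ are
at least $\varepsilon$.
\end{itemize}
The gaps add up to $\log(1/\gamma)$. Call the configuration {\it ready}
if it is $\varepsilon_r$--spaced, where
$\varepsilon_r=2^{1-r}\log(1/\gamma)$. Property (R2) holds because $D$ is
not constant on $I$.

For (R1) take $a$ large, $a_i=\gamma^{(i-1)/r}a$ and $I=[0,\lambda^a]$.
Choose the elements of $Q$ independently and uniformly in $I\cap\Z$. On
$I$ we have $D=p-p'+O(W(a))$, and $W(a)=o(\lambda^{a_r}/a)$ since
$a_r/a>\gamma$. For the $i$-th pair, the probability that
$\dist(p-p',\FF_{a_i})\leq3\lambda^{a_i}/a_i$ is $O(1/a_i)$. For large
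$a$ we can avoid these $r$ events, and Lemma \ref{forbidden} shows that
$(I,Q)$ is ready.

For (R3) we define a {\it round}. Let $(I,Q)$ be $\varepsilon$--spaced,
with $a_1$ large in terms of $\varepsilon$, and put
$a_i'=\gamma\sqrt{a_ia_{i+1}}$. For $i=1,\dots,r$ in turn, the current
interval has level $a_i$ and is therefore active for the $i$-th pair.
Apply Lemma \ref{serve2} to it with
$(a,b',b)=(a_i,a_{i+1},a_i')$ and with $\varepsilon/2$ in place of
$\varepsilon$. This ends with an interval of level $\gamma a_1$, in which
we choose any subinterval of level $a_1'$. The new configuration has
levels $a_i'$ and gaps $(g_i+g_{i+1})/2$, indices being taken modulo $r$.
Thus it is still $\varepsilon$--spaced, and
$\gamma^{3/2}a_1\leq a_1'\leq\gamma a_1$. After $r-1$ rounds each gap is
an average of all the original gaps with weights at least $2^{1-r}$. From
then on the configuration is ready.

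Choose $n(k)\geq\gamma^{-3/2}$ so large that rounds can be performed on
ready configurations of $k$ points at all levels above $n(k)$. In the
setting of (R3), forget the pairs not contained in $Q'$ and pass to a
subinterval of the highest remaining level. This only merges gaps, so the
configuration is $\varepsilon$--spaced with $\varepsilon$ depending only
on $K$. If $m$ is large we can perform $\binom k2$ rounds while staying
above level $n^2$. Moreover, the last choice in the first round can be
made in $N$ disjoint ways. Each of the resulting configurations is ready.
Continue with rounds until the level falls in $[n,\gamma^{-3/2}n]$.
\end{proof}

\subsection{When $\lambda$ has an expanding conjugate}
Assume (S3). Lemma \ref{meyer} is no longer available, and we shall force
activity somewhere in a range of levels, instead of at a prescribed one.
Here levels are integers. A {\it chain} is a sequence of nested intervals
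$I_m\supset I_{m-1}\supset\cdots$, where $I_m$ has level $m$.

Let $d\geq2$ be the degree of $\lambda$, let $\iota:\Q(\lambda)\to\C$
send $\lambda$ to $\mu$, and put $\beta=\log|\mu|/\log\lambda\in(0,1)$.
Decomposing intervals into tiles, we see that
$|\iota(x)-\iota(x')|\leq C|x-x'|^\beta$ on the dense set
$\bigcup_n\lambda^{-n}\Lambda$. So the restriction of $\iota$ to this set
extends to a $\beta$--H\"older function $\Gamma:\R\to\C$ with
$\Gamma(\lambda x)=\mu\Gamma(x)$. Functions of this kind are studied in
\cite{DKT}. For $\xi\in\Lambda$ and $y\geq0$, the increment
$\Gamma(\xi+y)-\Gamma(\xi)$ depends only on $y$ and on the types of the
tiles of $\Lambda$ covering $[\xi,\xi+y]$. Write $[x]$ for the last point
of $\Lambda$ not exceeding $x$.

\begin{lemma}
\label{parallel}
There is a finite set $U\subset\R$ with the following property. For every
$\eta>0$ there is $\kappa>0$ such that, if
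$y\mapsto\Gamma(x+y)-\Gamma(x'+y)$ has oscillation less than $2\kappa$ on
$[0,1]$, then $(x-[x])-(x'-[x'])$ is within $\eta$ of $U$.
\end{lemma}
\begin{proof}
The oscillation depends only on the types of a bounded number of tiles
and, continuously, on the point $(x-[x],x'-[x'])$ of a compact rectangle.
Let $U$ be the set of differences of the two coordinates at the points of
these finitely many rectangles where the oscillation vanishes. By
compactness it suffices to prove that $U$ is finite.

If it is not, take a convergent sequence of such points, in the same
rectangle, with distinct differences. Subtract the constant functions
given by consecutive terms. We get a fixed interval $Y$ and non-zero
numbers $\delta_n\to0$ such that $\Gamma(\cdot+\delta_n)-\Gamma$ is
constant on $Y$. Then $\Gamma$ is within $O(|\delta_n|^\beta)$ of an
affine function on $Y$ for every $n$, so it is affine there. But its mean
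slope on a tile of $\lambda^{-n}\Lambda$ of type $w$ is
$(\lambda/\mu)^n\iota(\ell(w))/\ell(w)$, which is unbounded.
\end{proof}

Given a pair $p,p'$, put
$E(s)=\Gamma(\theta(s+p))-\Gamma(\theta(s+p'))$. Its oscillation on an
interval of level $m\geq0$ is $O(|\mu|^m)$. For $J=[s,s+\lambda^m]$ put
$x=\lambda^{-m}\theta(s+p)$, $x'=\lambda^{-m}\theta(s+p')$, and
$$\zeta(J)=[x]-[x'],\qquad u(J)=\lambda^{-m}D(s)-\zeta(J).$$
By \eqref{discr}, uniformly in $y\in[0,1]$ as $m\to\infty$,
\begin{equation}
\label{scale}
\mu^{-m}E(s+\lambda^my)=\Gamma(x+y)-\Gamma(x'+y)+o(1)
=\iota(\zeta(J))+O(1).
\end{equation}
Let $J'\subset J$ have level $m-1$. Bounded subsets of $\Lambda-\Lambda$
are finite, so $\lambda\zeta(J)-\zeta(J')$ lies in a fixed finite set
$V$. Using \eqref{discr} again,
\begin{equation}
\label{step}
u(J')-\lambda u(J)\in V+o(1).
\end{equation}
Fix $\eta\leq1/2$ such that $(\lambda+2)\eta$ is smaller than the modulus
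of every non-zero element of $\lambda U-U+V$. Let $\kappa$ be given by
Lemma \ref{parallel}. In this subsection, an interval $J$ of level $m$ is
called {\it active} for the pair if $\osc_JE\geq\kappa|\mu|^m$.

\begin{lemma}
\label{dormant}
Given $t\geq1$, the following holds for all large $m$. If no interval of
the chain $J_m\supset\dots\supset J_{m-t}$ is active for a pair, then
$\dist(u(J_m),U)\leq\lambda^{-t}$.
\end{lemma}
\begin{proof}
By \eqref{scale} and Lemma \ref{parallel}, $u(J_i)\in U+e_i$ with
$|e_i|\leq\eta$. By \eqref{step} and the choice of $\eta$, we have
$e_{i-1}=\lambda e_i+o(1)$. Hence $|e_m|\leq\lambda^{-t}\eta+o(1)$.
\end{proof}

Say that an interval $I'$ is {\it $(n,j)$--safe} for a pair if its level
is at least $n-j$ and every chain starting from $I'$ has an active
interval at some level in the range $[n-(d+1)j,\,n-j]$.

\begin{lemma}
\label{serve3}
For every $r$ there is an integer $\tau(r)$, non-decreasing in $r$, with
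the following property. Let $j_1,\dots,j_r\geq\tau(r)$, and let $n$ be
large in terms of these numbers. Then every interval $I$ of level $n$
which is active for a pair contains an interval of level $n-\tau(r)$
which is $(n,j_i)$--safe for this pair for all $i$.
\end{lemma}
\begin{proof}
Fix $j=j_i$. Call $J\subset I$ {\it bad} if it has level $n-j$ and starts
a chain of inactive intervals going down to level $n-(d+1)j$. By Lemma
\ref{dormant}, $u(J)$ is then within $\lambda^{-dj}$ of a point of $U$.

Let $J_1,J_2$ be bad intervals corresponding to the same point of $U$,
and put $z=\zeta(J_1)-\zeta(J_2)$. As $\osc_ID=O(\lambda^{\gamma_0n})$,
we have $|z|\leq3\lambda^{-dj}$ for large $n$. On the other hand $z$ is a
sum of $O(\lambda^j)$ terms $\pm\ell(w)$, so all its conjugates are
$O(\lambda^j)$. The norms of the non-zero elements of $L$ are bounded
away from $0$. Thus $z\neq0$ would imply
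$|z|\geq C^{-1}\lambda^{-(d-1)j}$. If $\tau(r)$ is large we conclude that
$z=0$.

By \eqref{scale}, the values of $E$ on the bad intervals for
$j_1,\dots,j_r$ are therefore covered by $r|U|$ discs of radius
$C|\mu|^{n-\tau(r)}$. The set $E(I)$ is connected and has diameter at
least $\kappa|\mu|^n$. For $\tau(r)$ large, it contains a point $E(s)$
whose distance from the discs exceeds the oscillation of $E$ on any
interval of level $n-\tau(r)$. A subinterval of $I$ of that level
containing $s$ contains no bad interval.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ready} in case {\rm (S3)}]
Put $r_k=\binom k2$ and $\tau_k=\tau(r_k)$. A {\it label} is a couple
$\Theta=(k,c)$ with $k\geq2$ and $1\leq c\leq r_k$. Order the labels, and
the triples $(k,c,i)$ with $1\leq i\leq r_k$, lexicographically. Choose
integers $j(k,c,i)$, the first one large and each at least $4(d+1)$ times
the preceding one, with $j(k,1,1)\geq4r_k\tau_k$.

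We shall construct a chain along which every pair holds a label $\Theta$
and a {\it date} $n$. Different pairs hold different labels. When a pair
receives its label and date, the current interval is
$(n,j(\Theta,i))$--safe for it, for all $i$.

{\it Start.} Let $I=[0,\lambda^n]$ with $n$ large. Give the pairs the
labels $(k,c)$ and the date $n$, and choose the $k$ elements of $Q$
independently and uniformly in $I\cap\Z$. Suppose that $I$ is not
$(n,j)$--safe for $\{p,p'\}$. By Lemma \ref{dormant} and \eqref{discr},
$p-p'$ is within $2\lambda^{n-j-dj}$ of $\lambda^{n-j}(\xi-\xi'+U)$ for
some $\xi,\xi'\in\Lambda\cap[0,C\lambda^j]$. This has probability
$O(\lambda^{2j-j-dj})=O(\lambda^{-j})$. Since $j(2,1,1)$ is large, these
probabilities add up to less than $1$, and a suitable $Q$ exists.

{\it The procedure.} At each moment there are $k$ points, and each pair
has its own {\it target} label of the form $(k,c)$. At the start this is
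the label it holds. Consider a pair with label $\Theta$ and date $n$. In
each range $[n-(d+1)j(\Theta,i),\,n-j(\Theta,i)]$, the pair makes a {\it
call} at the first level $m$ where $I_m$ is active for it. By safety it
makes one call in each range, for as long as it keeps its date. The {\it
priority} of the call is $\Theta$.

A call starts an {\it attempt}, unless a call of higher priority is made
at the same level or an attempt of higher priority is in progress. An
attempt cancels any attempt of lower priority. It consists in using the
next $\tau_k$ steps of the chain to reach the subinterval of $I_m$ given
by Lemma \ref{serve3} for the $r_k$ numbers $j$ attached to the target
label. If the attempt is completed, the pair receives its target label
and the date $m$. Steps used by no attempt are {\it free} and are made
arbitrarily.

Call $(I,Q)$ {\it ready} if it is reached by this procedure at a moment
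when no attempt is in progress and every pair holds its target label. At
such a moment we allow $Q$ to be replaced by a proper subset. The
remaining pairs then receive new targets, and keep their labels and dates
until their next completed attempt.

{\it Claim. Every pair completes an attempt at one of its calls.}

Suppose the pair holds the label $\Theta=(K,c)$. As long as it does so
there are at most $r_K$ pairs, and attempts last at most $\tau_K$ steps.
One of its calls can fail only if a call of higher priority is made
within $\tau_K$ levels of it.

By the growth of the numbers $j$, two successive calls of any one pair
are at least $j(\Theta',1)$ levels apart, where $\Theta'$ is the priority
of the later one. Hence the $r_K$ calls of our pair are more than
$2\tau_K$ apart. Furthermore, if $\Theta'>\Theta$ then
$$j(\Theta',1)>(d+1)j(\Theta,r_K)+2\tau_K .$$
So each other pair makes at most one call of priority above $\Theta$
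within $\tau_K$ levels of these $r_K$ calls, and it spoils at most one of
them. There are at most $r_K-1$ other pairs, which proves the claim.

The procedure can thus be continued as long as the level is large enough
for Lemma \ref{serve3} to apply to the current targets. Choose $n(k)$ so
that this holds with a margin of $2(d+1)j(k,r_k,r_k)$ levels, and so that
$n(k)\geq j(k,1,1)$. Property (R1) is given by the starting
configurations.

For (R2), each pair makes a further call, so some subinterval of $I$ of
large level is active for it. If the two shifts of $\omega$ agreed there,
$D$ would be constant. As $E(s)=\iota(D(s))+O(1)$ at integers $s$, the
oscillation of $E$ would be $O(1)$. This contradicts activity if $n(k)$
is large.

For (R3), replace $Q$ by $Q'$. By the claim, all remaining pairs hold
their new targets after a number of steps bounded in terms of $K$. From
then on each pair makes at most one call in any $j(k,1,1)$ consecutive
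levels. Since $j(k,1,1)\geq4r_k\tau_k$, every such stretch contains a
free step, and the configuration is ready just before that step. At a
free step we may choose between two disjoint subintervals, because
$\lambda>2$. If $m$ is large we obtain $N$ disjoint continuations above
level $n^2$. We stop each of them just before a free step, at a level in
$[n,n+j(k,1,1)]$.
\end{proof}

\section{The classification and further examples}
\label{conseq}

\begin{theorem}
\label{classif}
For a primitive substitution generating an infinite subshift, the
following are equivalent:
\begin{enumerate}
\item condition {\rm (P)} holds;
\item the fibres of $\pi$ have bounded cardinality;
\item every fibre of $\pi$ is finite;
\item the scrambled sets have bounded cardinality;
\item every scrambled set is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{bounded}, (1) implies (2). Scrambled sets lie in
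fibres, so (2) implies (3) and (4), and each of these implies (5).
Theorem \ref{main} shows that (5) implies (1).
\end{proof}

\begin{corollary}
\label{pairs}
For a primitive substitution generating an infinite subshift, the
following are equivalent:
\begin{enumerate}
\item the set of Li--Yorke pairs is uncountable;
\item it consists of infinitely many orbits;
\item it contains a strong pair;
\item it contains uncountably many orbits of strong pairs;
\item either {\rm (P)} fails, or {\rm (P)} and \eqref{twice} both hold.
\end{enumerate}
It is decidable whether the system has no Li--Yorke pair, a finite
positive number of orbits of such pairs, or uncountably many.
\end{corollary}
\begin{proof}
Clearly (4) implies (1), and (1) implies (2). By Proposition \ref{count},
(2) implies (5). By the same proposition and Theorem \ref{main}, (5)
implies (3).

That (3) implies (4) is a remark of Akin recorded in \cite{BDM}. The
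forward orbit closure of a strong pair is perfect and meets the diagonal.
Its points with dense forward orbit form a dense $G_\delta$ set, and they
are all strong Li--Yorke pairs.

Finally, $\RR$, $\chi$ and $\hat\sigma$ are computable. Lemma \ref{cases}
decides (P), and the conditions of Propositions \ref{exist} and
\ref{count} can be read on the finite graph of $\hat\sigma$.
\end{proof}

The next corollary proves the conjecture of \cite{KM} and answers the
question that accompanies it. Its converse is classical, as recalled
there.

\begin{corollary}
\label{automatic}
Let $x\in X$ be a fixed point of a primitive substitution generating an
infinite subshift $X$. Suppose that some factor map from $X$ onto an
odometer has only finite fibres. Then the dominant eigenvalue $\lambda$
is an integer and $x$ is $\lambda$--automatic.
\end{corollary}
\begin{proof}
The given map factors through $\pi$. So $\pi$ has finite fibres, and (P)
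holds by Theorem \ref{classif}. Moreover, the maximal equicontinuous
factor is a finite extension of the odometer, so every eigenvalue of
$(X,T)$ is a root of unity.

Work first with the power of the substitution used in Section
\ref{prelim}. The vectors
$\lambda h_n-h_{n+1}=\Delta_{n+1}-\lambda\Delta_n$ decay exponentially.
By Lemma \ref{host}, $e^{2\pi i\lambda}$ is an eigenvalue, so $\lambda$
is rational. The dominant eigenvalue of the original substitution thus
has a rational power. It strictly dominates its conjugates, so it is an
integer.

Return to the original substitution. Let $M_0$ be the matrix of its
return substitution to the letter $x_0$, and let $h$ be the vector of
lengths of the first return words to $x_0$. Let $e$ be the size of the
largest Jordan block of $M_0$ for the eigenvalue $0$. By (P) and the
argument of Lemma \ref{cases}, $hM_0^e(M_0-\lambda)=0$. The main theorem
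of \cite{KM} states that $x$ is automatic if and only if $hM_0^e$ is a
left eigenvector of $M_0$. So $x$ is $k$--automatic for some $k$. By
Cobham's theorem for substitutions \cite{Du}, $k$ and $\lambda$ are
multiplicatively dependent, and $x$ is $\lambda$--automatic.
\end{proof}

\noindent{\bf Examples.}

(1) For a substitution of constant length $p$ we have
$|\sigma^n(v)|=|v|p^n$, so (P) holds. We recover the finiteness of
scrambled sets and the equivalences proved in \cite{BDM}.

(2) It is not enough that $\lambda$ be a Pisot number. The substitution
$a\mapsto abbbba$, $b\mapsto aa$ of \cite{KM} has $\lambda=4$. The letter
$a$ is a return word, and
$|\sigma^n(a)|=\frac43\,4^n-\frac13(-2)^n$. So (P) fails and there is an
infinite scrambled set.

(3) The matrix of $a\mapsto aaaabb$, $b\mapsto aaaabbbb$ has eigenvalues
$4\pm2\sqrt2$, so we are in case (S3). All lengths $|\sigma^n(v)|$ are
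divisible by $2^n$, and the $2$--odometer is a factor by Lemma
\ref{host}. Weak mixing is thus of no use here, but Theorem \ref{main}
still provides an infinite scrambled set.

\medskip

An infinite scrambled set does not force Li--Yorke chaos in an arbitrary
minimal system, as the inverse limit constructed in
\cite[Section 4]{BDM} shows. For substitutions, Proposition \ref{wm}
gives chaos when the maximal equicontinuous factor is finite. In the
remaining cases our construction keeps the chosen points apart, but it
does not ensure that each of them is a limit of the others. The following
is therefore left open.

\begin{problem}
Is every infinite primitive substitution subshift which does not satisfy
{\rm (P)} Li--Yorke chaotic?
\end{problem}

\end{document}
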